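# Stronger lower bounds for the regular genus and gem-complexity of PL 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both Basak–Casali inequalities by a term that depends on the relations of the fundamental group and can be arbitrarily large. It follows that only finitely many fundamental groups occur in each regular genus. We also determine the groups for which the Basak–Casali bound on gem-complexity is attained, prove a gap theorem for all other groups, and show that $\mathbb S^2\times\mathbb S^1\times\mathbb S^1$ and $\mathbb{RP}^3\times\mathbb S^1$ have gem-complexity 19.

## 1. Introduction

Throughout, $M$ is a closed connected PL 4-manifold, orientable or not. Its gem-complexity $k(M)$ is the least $n-1$ such that $M$ has a crystallization of order $2n$. Its regular genus $\mathcal G(M)$ is the least genus $\rho_\varepsilon(\Gamma)$ of a regular embedding of a crystallization $\Gamma$ of $M$ (half the genus in the non-orientable case); see [BC, FGG]. Write
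$$\pi=\pi_1(M),\qquad m=\operatorname{rk}\pi,\qquad b=\dim H_1(M;\mathbb F_2),\qquad H_1(M;\mathbb Z)=\mathbb Z^\beta\oplus T,$$
with $T$ finite. Thus $\beta\le b\le m$.

### Previous results

Basak and Casali [BC] proved
$$\mathcal G(M)\ge \mathcal G_0:=2\chi(M)+5m-4,\qquad k(M)\ge k_0:=3\chi(M)+10m-6. \tag{1}$$
Equality holds exactly when $M$ has a weak semi-simple crystallization [B], respectively a semi-simple one [BC]. Casali, Cristofori and Gagliardi [CCG] extended these results to manifolds with connected boundary. Klee [K] and Murai–Novik [MN] proved related face-number bounds, which also involve $\pi$ only through $m$.

To my knowledge, (1) is still the best general bound for closed 4-manifolds. Its genus inequality is the one used in the 2026 papers of Agarwal and Basak [AB1, AB2]. Their 40-vertex crystallizations of $\mathbb S^2\times\mathbb S^1\times\mathbb S^1$ and $\mathbb{RP}^3\times\mathbb S^1$, together with (1), give $14\le k\le19$ for both manifolds.

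### New results

Let $\lambda(t)$ be the least $N\ge0$ with $\binom N{\lfloor N/2\rfloor}\ge t$. Note that $\lambda(t)\ge\log_2t$.

**Theorem A.** *There is an integer $\delta(\pi)\ge0$, depending only on $\pi$, such that*
$$\mathcal G(M)\ge \mathcal G_0+\tfrac52\,\delta(\pi),\qquad k(M)\ge k_0+5\,\delta(\pi).$$
*It has the following properties.*

- *(a) $\delta(\pi)\ge (m-b)/2$.*
- *(b) $\delta(\pi)\ge\lambda(|T|)-2(m-\beta)$.*
- *(c) $\delta(\pi)\ge1$ unless $T\cong\mathbb Z_2^{\,m-\beta}$.*
- *(d) Only finitely many groups have given values of $m$ and $\delta$.*

For example, (a) says that every $M$ satisfies
$$\mathcal G(M)\ge2\chi(M)+5m-4+\tfrac54(m-b),\qquad k(M)\ge3\chi(M)+10m-6+\tfrac52(m-b).$$

For gem-complexity we prove more. Given a finite simple graph $\Lambda$ with a base vertex $o$, put
$$W^+(\Lambda)=\langle x_v\ (v\in V(\Lambda))\mid x_o,\ (x_u^{-1}x_v)^2\ (uv\in E(\Lambda))\rangle .$$
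This is the usual presentation of the even subgroup of a right-angled Coxeter group. Free products below may be empty.

**Theorem B.**

- *(a) If $\pi$ is not a free product of copies of $\mathbb Z$ and $\mathbb Z_2$, then $k(M)\ge k_0+4$.*
- *(b) If $\pi$ is not of the form $W^+(\Lambda)$, then $k(M)\ge k_0+5$. This applies to every non-free group without elements of order two.*
- *(c) If $\pi$ is the fundamental group of a closed surface, then $k(M)\ge k_0+\frac52\left(\lfloor m/2\rfloor+\lfloor m/4\rfloor\right)$.*

For the orientable surface $\Sigma_g$, part (c) raises the bound $k(\mathbb S^2\times\Sigma_g)\ge8g+6$ of [BC] to $8g+6+\frac52(g+\lfloor g/2\rfloor)$.

**Corollary C.**

1. *A finitely presented group is the fundamental group of a 4-manifold with a semi-simple crystallization if and only if it is a free product of copies of $\mathbb Z$ and $\mathbb Z_2$.*
2. *Let $Y=\mathbb S^2\times\mathbb S^1\times\mathbb S^1$ or $\mathbb{RP}^3\times\mathbb S^1$. Then $k(Y)=19$, and $k(Y\#M')=19+k(M')$ whenever $M'$ has a semi-simple crystallization. All these manifolds attain equality in Theorem B(b).*
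3. *For each $g$, only finitely many groups are fundamental groups of closed PL 4-manifolds of regular genus at most $g$.*
4. *For $p\ge2$, we have $\mathcal G(L(p,q)\times\mathbb S^1)\ge1+\frac52\lambda(p)$ and $k(L(p,q)\times\mathbb S^1)\ge4+5\lambda(p)$. Both invariants have order $\log p$ for an infinite family of lens spaces.*

The analogue of part 3 fails in dimension three, where all lens spaces have regular genus one. In part 4, (1) gives only the constants 6 and 14.

By part 1, Theorem B improves the gem-complexity bound for every group for which it is not already attained. I do not know whether $k=k_0+4$ occurs, and I do not claim that the constants in A(a), A(b) or B(c) are optimal.

## 2. Presenting a group by two graphs

A *graph on $S$* is a finite directed multigraph $X$, with loops allowed, whose edge set is $S$. A walk in $X$ may use edges in either direction, and spells an element of the free group $F(S)$. Let $N(X)$ be the normal subgroup generated by the closed walks.

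A homomorphism $\phi:F(S)\to Q$ kills $N(X)$ if and only if it has a *potential*: a map $p:V(X)\to Q$ with $p(\text{head of }s)=p(\text{tail of }s)\,\phi(s)$ for all $s$.

We identify subsets of $S$ with vectors in $\mathbb F_2^S$. The cycle space $Z(X)$ and the cut space $B(X)$ are orthogonal complements. The rank $r(X)=\dim B(X)$ is the number of vertices minus the number of components. For a graph $X_j$ we write $N_j,Z_j,B_j,r_j$. These are unchanged by splitting the graph at a cut vertex, or by gluing two components at a vertex.

**Definition.** A pair $(X_1,X_2)$ of graphs on the same set $S$ *presents* the group $F(S)/N_1N_2$. Let $\sigma(G)$ be the least value of $r_1+r_2$ over the pairs presenting $G$, and put
$$\delta(G)=\sigma(G)-2\operatorname{rk}G .$$

If $(X_1,X_2)$ presents $G$, then $H_1(G;\mathbb F_2)=\mathbb F_2^S/(Z_1+Z_2)$ and $H^1(G;\mathbb F_2)=B_1\cap B_2$.

Now let $\Gamma$ be a crystallization of $M$ of order $2n$. Let $K$ be the associated pseudo-triangulation, with vertices $v_0,\dots,v_4$. Let $E_{ij}$ be the set of edges of $K$ joining $v_i$ and $v_j$, and put $h_{ij}=|E_{ij}|-1$. In this notation, the identities of [CCG, §3] read
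$$n-1=k_0+\sum_{i<j}(h_{ij}-m),\qquad \rho_\varepsilon(\Gamma)=\mathcal G_0+\sum_{i\in\mathbb Z_5}(h_{\varepsilon_i\varepsilon_{i+2}}-m), \tag{2}$$
for every cyclic permutation $\varepsilon$ of the colours.

We use two standard facts.

- The 4-simplices containing a given vertex or edge are connected through tetrahedra containing it.
- Let $K_J$ be the subcomplex spanned by the vertices with colours in $J$. Then $\pi_1(K_J)\to\pi$ is onto if $|J|=2$ and is an isomorphism if $|J|=3$. This follows from general position, since $M\setminus K_{J^c}$ deformation retracts onto $K_J$.

In particular $h_{ij}\ge m$, which gives (1). Our improvements come from comparing different pairs $ij$.

Let $S$ be the set of tetrahedra of $K$ not containing $v_0$. Name the two 4-simplices containing $s\in S$ as $\Delta_s^-$ and $\Delta_s^+$. For $j=1,\dots,4$, let $X_j$ be the graph on $S$ with vertex set $E_{0j}$, in which $s$ runs from the $0j$-edge of $\Delta_s^-$ to the $0j$-edge of $\Delta_s^+$.

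**Proposition 1.** *Each $X_j$ is connected, so $r_j=h_{0j}$. There is an epimorphism $\theta:F(S)\to\pi$ whose kernel equals $N_iN_j$ for all $i\ne j$.*

*Proof.* Any two 4-simplices are connected through tetrahedra containing $v_j$. Crossing such a tetrahedron either preserves the $0j$-edge or traverses an edge of $X_j$. So $X_j$ is connected.

Let $\theta(s)$ be the loop that goes from $v_0$ through $\Delta_s^-$ to the barycentre of $s$ and returns through $\Delta_s^+$. For every $j$, it is homotopic to the loop formed by the $0j$-edges of these two simplices. Hence $\theta$ kills $N_j$. Since $X_j$ is connected, these edge loops generate $\pi_1(K_{0j})$, so $\theta$ is onto.

Put $P=F(S)/N_iN_j$, and choose potentials $p_i,p_j$ for the quotient map $F(S)\to P$. For a 4-simplex $\Delta$, let $p_i(\Delta)$ be the value of $p_i$ on its $0i$-edge, and similarly for $j$. Then
$$p_i(\Delta)\,p_j(\Delta)^{-1}\ \text{ depends only on the $ij$-edge of }\Delta. \tag{3}$$
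Indeed, cross a tetrahedron containing that edge. If the tetrahedron contains $v_0$, neither potential changes. Otherwise both are multiplied on the right by the same element $s^{\pm1}$.

Label the edges $v_i\to v_0$, $v_j\to v_0$ and $v_i\to v_j$ by $p_i$, $p_j$ and $p_ip_j^{-1}$ respectively. The product around each triangle of $K_{0ij}$ is trivial. This defines a homomorphism $\psi:\pi=\pi_1(K_{0ij})\to P$ with $\psi\theta(s)=s$. So the induced map $P\to\pi$ is injective. ∎

The same construction works at every vertex of $K$. Hence $h_{ij}+h_{il}\ge\sigma(\pi)$ for all distinct $i,j,l$. Summing over the five corners of a 5-cycle of colours shows that its five pairs satisfy
$$\sum(h_{ij}-m)\ge\tfrac52\delta(\pi).$$
The second sum in (2) runs over one 5-cycle, and the first over two edge-disjoint 5-cycles. This proves the two displayed inequalities of Theorem A.

## 3. Estimates for $\delta$

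### Proof of Theorem A(a)

Both (a) and $\delta\ge0$ follow from the next lemma, since $b\le m$.

**Lemma 2.** *If $(X_1,X_2)$ presents $G$ and $b=\dim(B_1\cap B_2)$, then*
$$5\operatorname{rk}G\le2(r_1+r_2)+b.$$

*Proof.* Call $U\subseteq S$ *closed* if it contains every edge whose ends are joined, in $X_1$ or in $X_2$, by a possibly empty path in $U$. Let $\mu$ be the least size of a set whose only closed superset is $S$. The edges that map into a given subgroup of $G$ form a closed set, so $\operatorname{rk}G\le\mu$.

Two observations follow from the definition.

- Contracting an edge $s$ in both graphs lowers $\mu$ by at most one. Indeed, if $U\ni s$ is closed, then $U\setminus\{s\}$ is closed in the contracted pair.
- Deleting a set $D$ from both graphs does not lower $\mu$, provided at least one of the two ranks is unchanged. Indeed, closed sets restrict to closed sets, and a closed set containing $S\setminus D$ contains $D$.

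Since $(B_1+B_2)^\perp=Z_1\cap Z_2$, we also have
$$b-\dim(Z_1\cap Z_2)=r_1+r_2-|S|. \tag{4}$$

We prove $5\mu\le2(r_1+r_2)+b$ by induction on $|S|$. The case $S=\emptyset$ is trivial.

*Case 1: $b>0$.* Contract an edge of a nonempty common cut. The cuts that survive are those avoiding this edge, so each of $r_1,r_2,b$ drops by one. The right side drops by 5 and the left side by at most 5.

*Case 2: $Z_1\cap Z_2\ne0$.* Delete an edge of a nonempty common cycle. The ranks do not change. By (4), neither does $b$.

*Case 3: $b=0$ and $Z_1\cap Z_2=0$.* Now $|S|=r_1+r_2$. Put $r=\max(r_1,r_2)\ge1$. A graph of rank $r$ has at least $r+1$ vertices that meet a non-loop edge. Since $|S|\le2r$, one of these vertices defines a nonempty cut of size at most 3.

Let $D$ be a smallest nonempty cut of either graph, say of $X_1$. Then $|D|\le3$. By minimality, and because $b=0$, the set $D$ contains no other nonempty cut of $X_1$ and no nonempty cut of $X_2$. Deleting $D$ therefore lowers $r_1$ by one and preserves $r_2$. There is still no nonzero common cycle, so by (4) the new value of $b$ is $|D|-1\le2$. Thus $2(r_1+r_2)+b$ does not increase, while $\mu$ does not decrease.

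In each case, the inequality for the smaller pair implies the required one. ∎

For the rest of this section, let $(X_1,X_2)$ be a pair of connected graphs presenting $\pi$, with $r_1+r_2=\sigma(\pi)$. Then $H_1(M;\mathbb Z)$ is $\mathbb Z^S$ modulo the integral cycles of the two graphs.

### Proof of Theorem A(b)

Choose $\beta$ edges whose classes form a basis of $H_1(M;\mathbb Q)$. They form a forest in each graph. Contract them. The new graphs have ranks $r_j-\beta$, with sum $N=\sigma(\pi)-2\beta$. The abelianized group $A$ of the new pair is the quotient of $H_1(M;\mathbb Z)$ by the chosen classes. It is finite, and $T$ injects into it.

Let $\partial_j$ be the incidence matrix of the $j$th new graph, with one row removed. It is totally unimodular and surjective over $\mathbb Z$, and its kernel is the integral cycle lattice. Hence $A$ is the cokernel of the $N$-row matrix obtained by stacking $\partial_1$ and $-\partial_2$.

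Since $A$ is finite, this matrix has a nonzero $N\times N$ minor, and $|A|$ divides it. Laplace expansion along the rows of $\partial_1$ writes the minor as a sum of $\binom N{r_1-\beta}$ terms in $\{0,\pm1\}$. Thus $|T|\le\binom N{\lfloor N/2\rfloor}$, so $\sigma(\pi)-2\beta\ge\lambda(|T|)$. This is (b). ∎

### Proof of Theorem A(c)

Suppose $r_1+r_2=2m$. Lemma 2 gives $b\ge m$. Since $b\le\min(r_1,r_2)$, we obtain
$$r_1=r_2=b=m,\qquad B_1=B_2,\qquad Z_1=Z_2. \tag{5}$$
So the graphs have a common spanning tree $U$. For $s\notin U$, let row $s$ of the matrix $P_j$ be the signed path in $U$ joining the ends of $s$ in $X_j$. Then $H_1(M;\mathbb Z)$ is $\mathbb Z^U$ modulo the rows of $P_1-P_2$.

The network matrices $P_1,P_2$ are totally unimodular, and by (5) they have the same support. Camion's theorem [C] says that two such matrices differ only by signs of rows and columns. So $P_2(s,u)=\xi_s\eta_uP_1(s,u)$ with $\xi_s,\eta_u=\pm1$.

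After permuting rows and columns, $\frac12(P_1-P_2)$ is therefore the direct sum of two submatrices of $P_1$: those with $(\xi,\eta)=(1,-1)$ and with $(\xi,\eta)=(-1,1)$. It is totally unimodular, so every nonzero elementary divisor of $P_1-P_2$ equals 2. As $|U|=m$, we get $T\cong\mathbb Z_2^{m-\beta}$. ∎

### Proof of Theorem A(d)

If two edges have the same tail and head in $X_1$ and also in $X_2$, deleting one of them does not change the group. So we may assume $|S|\le(r_1+1)^2(r_2+1)^2$. There are only finitely many such pairs with $r_1+r_2=2m+\delta$. ∎

## 4. Cup products

Let $(X_1,X_2)$ present $G$. Put $H=H_1(G;\mathbb F_2)$, and let $\bar s\in H$ be the class of $s$. Choose a potential $p_j:V(X_j)\to H$, and write $p_j(s)$ for its value at the tail of $s$. Define the linear map
$$a_j:Z_j\to H\otimes H,\qquad a_j(z)=\sum_{s\in z}p_j(s)\otimes\bar s .$$
Since $\sum\bar s=0$ around each circuit, $a_j$ does not depend on the potential. It is also unchanged by splitting $X_j$ at a cut vertex.

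**Lemma 3.** *The subspace $V=(a_1+a_2)(Z_1\cap Z_2)$ of $H\otimes H$ is the annihilator of the kernel of the cup product $H^*\otimes H^*\to H^2(G;\mathbb F_2)$. In particular, it depends only on $G$.*

*Proof.* A bilinear form $\varphi\in H^*\otimes H^*$ defines a central extension $H\times\mathbb F_2$ of $H$, with product
$$(x,c)(y,d)=(x+y,\ c+d+\varphi(x,y)).$$
The cup product kills $\varphi$ exactly when $G\to H$ lifts to this extension.

Put $u_j(s)=\varphi(p_j(s),\bar s)$. By the criterion using potentials, an assignment $s\mapsto(\bar s,c(s))$ kills $N_j$ exactly when $c+u_j\in B_j$. So a lift exists exactly when
$$u_1+u_2\in B_1+B_2=(Z_1\cap Z_2)^\perp .$$
This says that $\varphi$ vanishes on $V$. ∎

## 5. Proof of Theorem B(a) and (b)

Call a pair of colours $ij$ *tight* if $h_{ij}=m$. We study three tight pairs with a common colour, and then three tight pairs forming a triangle.

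### Three tight pairs with a common colour

Let $X_1,X_2,X_3$ be graphs on $S$ with the same cycle space $Z$. They then have the same circuits, cuts and blocks, regarded as sets of edges. Put $H=\mathbb F_2^S/Z$. We regard a cut $f$ as the linear form on $H$ with $f(\bar s)=1$ exactly for $s\in f$. For $I\subseteq S$, put
$$Q_I=\operatorname{span}\{\bar s\otimes\bar s:s\in I\},\qquad V_{ij}=(a_i+a_j)(Z)+Q_I .$$
Let $R$ be the normal subgroup generated by $N_1,N_2,N_3$ and the squares $s^2$ with $s\in I$.

**Lemma 4.** *If $V_{12}=V_{13}=V_{23}$, then $R$ is normally generated by $N_1$ and the squares of some walks in $X_1$.*

*Proof.* We use induction on $|S|$, the empty case being trivial. The following operations preserve $R$ and the hypothesis, and it suffices to prove the conclusion after performing them.

- Reverse an edge in all three graphs, replacing that generator by its inverse.
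- Reverse an edge of $I$ in $X_2$ or in $X_3$. This changes the values of $a_j$ only by elements of $Q_I$.
- Add to $I$ an edge whose square lies in $R$.
- Split each graph into the disjoint union of its blocks.

*Loops and parallel edges.* A loop lies in $N_1$ and has class zero in $H$. Delete it and apply induction.

Suppose $s,s'$ are parallel. Direct them alike in $X_1$. If they have opposite directions in another graph, then $s^2,s'^2\in R$, so we may add both to $I$ and reverse $s'$ where necessary. We may thus assume that they are directed alike in all three graphs. Then $s^{-1}s'\in N_j$ and $a_j(\{s,s'\})=0$ for every $j$. Delete $s'$, put $s$ in $I$ if $s'$ was in $I$, and apply induction.

We may now assume that the graphs are simple and are disjoint unions of their blocks. We shall use the following observation twice.

> (∗) Let $s$ lie on a circuit. Suppose a bilinear form $\varphi$ vanishes on $Q_I$, and $\varphi(a_j(z))=c_j\,z(s)$ for all $z\in Z$, where $c_j\in\mathbb F_2$. Then $c_1=c_2=c_3$.

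Indeed, two of the $c_j$ agree. So $\varphi$ vanishes on one $V_{ij}$, and hence on all three.

Fix a block. If it is a single edge, let $v$ be its tail in each graph and go to Step 3. Otherwise the block is 2-connected.

*Step 1: some set $f$ of edges of the block is the star of a vertex in all three graphs.*

Suppose first that the block has minimum degree at least 3 in $X_1$. By a theorem of Chartrand, Kaugars and Lick [CKL], every 2-connected simple graph of minimum degree at least 3 has a vertex whose deletion leaves it 2-connected. Let $f$ be the star of such a vertex.

We argue as in the usual proof of Whitney's theorem on cycle matroids [W]. The set $f$ is a minimal nonempty cut, so it divides the block of each $X_j$ into two connected sides. Any two other edges of the block lie on a circuit avoiding $f$, so they lie on the same side. The other side is therefore a single vertex, with star $f$.

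Suppose instead that the block has a vertex in $X_1$ with star $f=\{s,s'\}$. Then $z(s)=z(s')$ for all $z\in Z$. Assume that $s,s'$ have no common end in some $X_l$. Let $g$ be the cut of $X_l$ that separates the two ends of $s$ from all other vertices. It is disjoint from $f$, so $\varphi=g\otimes f$ vanishes on $Q_I$. Moreover,
$$\varphi(a_j(z))=c_j\,z(s),\qquad c_j=g(p_j(s))+g(p_j(s')).$$
The function $g\circ p_j$ changes value exactly across the edges of $g$. Hence $c_1=0$ and $c_l=1$, contradicting (∗).

So $s,s'$ share a vertex in each graph. They form a cut, and the block has no cut vertex, so the star of that vertex is $f$.

In both cases, call this vertex $v$ in each graph, and normalize $p_j(v)=0$.

*Step 2: we may assume that all edges of $f$ leave $v$ in all three graphs.*

Let $s\in f\setminus I$, and let $g$ be the star in $X_1$ of the other end of $s$. By simplicity $f\cap g=\{s\}$, so $\varphi=f\otimes g$ vanishes on $Q_I$.

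On the block, $f\circ p_j$ is 0 at $v$ and 1 elsewhere. Also $|z\cap g|$ is even for every $z\in Z$. Therefore
$$\varphi(a_j(z))=\sum_{e\in z\cap g}f(p_j(e))=c_j\,z(s),$$
where $c_j=1$ exactly when $s$ leaves $v$ in $X_j$. By (∗), the three directions of $s$ agree, and we can reverse it in all three graphs if necessary. Edges of $f\cap I$ can be directed as required by the first two operations.

*Step 3: elimination of $v$.*

Write the star of $v$ as $f=\{e_1,\dots,e_d\}$. Delete $v$ and its star from each graph. For $2\le t\le d$, insert an edge $e_t'$ from the head of $e_1$ to the head of $e_t$. Call the new graphs $X_j'$ and their edge set $S'$. Put $I'=I\setminus f$.

Identify $e'_t$ with $e_1^{-1}e_t$. Then $F(S)=F(S')*\langle e_1\rangle$, and $N_j$ is the normal closure of $N'_j$. Every walk in $X_1'$ spells the same element as some walk in $X_1$.

The substitution $e_t'\mapsto e_1+e_t$ identifies each new cycle space with $Z$, and the new space $H'$ with $\ker f\subset H$. As new potentials on the block take $p_j+\bar e_1$, where $p_j(v)=0$. On the other components choose $p_j$ with values in $H'$ and keep it. The edges $e_t$ and $e'_t$ then contribute zero to $a_j$ and $a'_j$. On all other edges, $p_i+p_j$ is unchanged. Hence $a_i'+a_j'=a_i+a_j$, and these maps take values in $H'\otimes H'$.

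The classes $\bar e_1,\dots,\bar e_d$ are independent, because a star in a simple graph contains no circuit. Applying $f\otimes\mathrm{id}$ shows that $Q_I\cap(H'\otimes H')=Q_{I'}$. Consequently
$$V'_{ij}=V_{ij}\cap(H'\otimes H'),$$
so the new graphs satisfy the hypothesis.

By induction, $R'$ is normally generated by $N_1'$ and squares of walks in $X_1'$. Finally, $R$ is normally generated by $R'$ and the squares of the edges in $I\cap f$. ∎

**Proposition 5.** *If three tight pairs have a common colour, then $\pi\cong W^+(\Lambda)$ for some $\Lambda$.*

*Proof.* Say the pairs are $01,02,03$, and take the graphs of Proposition 1. By the argument for (5), the graphs $X_1,X_2,X_3$ have the same cycle space. By Lemma 3, they satisfy the hypothesis of Lemma 4 with $I=\emptyset$. Here $R=\ker\theta$.

Since $X_1$ is connected,
$$F(S)/N_1\cong\langle x_v\ (v\in V(X_1))\mid x_o\rangle,$$
and a walk from $u$ to $v$ maps to $x_u^{-1}x_v$. Lemma 4 now gives the required presentation. ∎

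### A triangle of tight pairs

Say that a group $G$ has *independent involutions* if the distinct nonzero classes in $H_1(G;\mathbb F_2)$ of elements of order two are linearly independent.

**Lemma 6.** *If $W^+(\Lambda)$ has independent involutions, then it is a free product of copies of $\mathbb Z$ and $\mathbb Z_2$.*

*Proof.* The classes of the $x_v$ with $v\ne o$ form a basis of mod 2 homology. The edges of a circuit in $\Lambda$ would therefore give involutions whose classes are distinct, nonzero, and sum to zero. So $\Lambda$ is a forest. Extend it to a tree on the same vertices. The elements $x_u^{-1}x_v$, one for each edge of the tree, form a free basis of $\langle x_v\mid x_o\rangle$. The remaining relators are squares of some of these basis elements. ∎

**Proposition 7.** *If $01$, $12$ and $02$ are tight, then $\pi$ has independent involutions.*

*Proof.* Put $H=H_1(M;\mathbb F_2)$. By Proposition 1 and (5), $\dim H=m$. Label the edges of $K$ by an $H$-valued cocycle that induces the identity of $H$. Let $A_1,A_2,A_3$ be the sets of labels on $E_{01},E_{12},E_{02}$.

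For a tight pair $ij$, the surjection $H_1(K_{ij};\mathbb F_2)\to H$ is an isomorphism. Hence distinct edges of $E_{ij}$ have distinct labels, and every element of $H$ is the sum of a unique subset of $A_i$ of even size. We use this to embed $H$ in $\mathbb F_2^{A_i}$, for each $i$.

Let $x\ne0$ be the class of an element of order two, and let $P_i\subseteq A_i$ be the even subset with sum $x$. Since $\pi_1(K_{012})=\pi$, this element defines a map $\mathbb{RP}^2\to K_{012}$. The image of the fundamental class is a mod 2 cycle of triangles on which $f\smile g$ takes the value $f(x)g(x)$, for all $f,g\in H^*$.

Record the triangles of this cycle by their labels, and cancel equal triples in pairs. We obtain a set $\mathcal T\subseteq A_1\times A_2\times A_3$ of triples with $y_1+y_2+y_3=0$. In each coordinate, every value occurs an even number of times, so $\sum_{\mathcal T}y_i\otimes y_i=0$. The simplicial formula for the cup product gives $\sum_{\mathcal T}y_1\otimes y_2=x\otimes x$. Since $y_3=y_1+y_2$, it follows that
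$$\sum_{\mathcal T}y_i\otimes y_j=x\otimes x\qquad(i\ne j).$$

A triple is determined by any two of its entries. So the projection of $\mathcal T$ to $A_i\times A_j$ is a 0–1 matrix with even row and column sums that represents $x\otimes x$. By uniqueness, this projection is $P_i\times P_j$.

Hence $y+P_2=P_3$ for every $y\in P_1$. As $|P_1|\ge2$, the set $P_2$ is invariant under a nonzero translation. Two orbits of that translation would be four points of $A_2$ with sum zero, which is impossible. So $|P_2|=2$, and by symmetry $|P_1|=|P_3|=2$. Choosing one triple of $\mathcal T$, we can write
$$P_i=\{y_i(x),\,y_i(x)+x\},\qquad y_1(x)+y_2(x)+y_3(x)=0 .$$

Suppose that a nonempty set $C$ of such classes $x$ has sum zero. For each $i$, the corresponding pairs $P_i$ cover every point of $A_i$ an even number of times. Summing $y\otimes y$ over the points of these pairs gives
$$0=\sum_{x\in C}\big(y_i(x)\otimes x+x\otimes y_i(x)+x\otimes x\big).$$
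Adding these three equations gives $\sum_{x\in C}x\otimes x=0$. But as a matrix on $A_1\times A_1$, this sum has entry 1 at $(y_1(x),\,y_1(x)+x)$ for each $x\in C$. This is a contradiction. ∎

### Conclusion

Take a crystallization realizing $k(M)$.

If $k(M)\le k_0+4$, then by (2) at least six of the ten pairs are tight. Some colour lies in three of them, so $\pi\cong W^+(\Lambda)$ by Proposition 5. If $\pi$ has no element of order two, then $\Lambda$ has no edges and $\pi$ is free. This proves (b).

If $k(M)\le k_0+3$, then at least seven pairs are tight. A triangle-free graph on five vertices has at most six edges, so there is also a tight triangle. Proposition 7 and Lemma 6 now prove (a). ∎

## 6. Proof of Theorem B(c)

Use the four graphs of Proposition 1 and the space $V$ of Lemma 3. Put $Z=Z_1\cap Z_2\cap Z_3\cap Z_4$.

**Lemma 8.** *The map $\alpha:Z\to V^3$ given by $\alpha(z)=\big((a_l+a_4)(z)\big)_{l=1,2,3}$ is onto.*

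*Proof.* Let $\tau$ be a triangle of $K$ with colours $\{1,2,3,4\}\setminus\{l\}$, and let $z_\tau$ be the set of tetrahedra in $S$ that contain $\tau$. Let $C_l$ be the span of these vectors $z_\tau$.

Going around $\tau$, one crosses alternately tetrahedra of $S$ and tetrahedra missing $v_l$. Hence $z_\tau\in Z_j$ for $j\ne l$. For $i,j\ne l$, the function $p_i+p_j$ is constant on $z_\tau$ by (3). Therefore
$$C_l\subseteq Z_j\quad\text{and}\quad a_i=a_j\text{ on }C_l\qquad(i,j\ne l). \tag{6}$$

We claim that $Z_4=C_1+C_2+C_3$. Let $u\in\mathbb F_2^S$ be orthogonal to the right side. Extend $u$ by zero to all tetrahedra containing $v_4$. Its sum around each triangle containing $v_4$ is zero. So $u$ is a 1-cocycle on the dual cell decomposition of the link of $v_4$.

This link is a 3-sphere, so $u$ is the coboundary of a function on the 4-simplices. That function is unchanged across tetrahedra containing both $v_0$ and $v_4$, so it depends only on the $04$-edge. Thus $u\in B_4$, which proves the claim.

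Now fix $l\le3$ and $\omega\in V$. By Lemma 3, $\omega=(a_l+a_4)(z)$ for some $z\in Z_l\cap Z_4$. Write $z=c_1+c_2+c_3$ with $c_i\in C_i$. By (6), each $c_i$ with $i\ne l$ lies in $Z_l\cap Z_4$ and is killed by $a_l+a_4$. Hence $c_l\in C_l\cap Z_l\subseteq Z$. By (6) again, $\alpha(c_l)$ has entry $\omega$ in position $l$ and zero elsewhere. ∎

Let $\pi$ be the fundamental group of a closed surface. We may assume $m\ge1$. Then $\dim H=m$, and the cup product is a nondegenerate pairing into $H^2(\pi;\mathbb F_2)=\mathbb F_2$. So $V$ is spanned by a single tensor $\omega$ of rank $m$.

Put $t=\sum_{j=1}^4(h_{0j}-m)$. Every $B_j$ contains the $m$-dimensional space $H^*$, so $Z=(\sum_j B_j)^\perp$ has codimension at most $m+t$. Choose $U\subseteq S$ with $\mathbb F_2^S=\ker\alpha\oplus\mathbb F_2^U$. Then $|U|\le m+t+3$. By Lemma 8, $Z\cap\mathbb F_2^U$ is a binary linear code of dimension 3, and $\alpha$ is injective on it.

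For each nonzero word $z$ of this code, there is an $l$ with
$$\omega=\sum_{s\in z}(p_l(s)+p_4(s))\otimes\bar s .$$
Since $\omega$ has rank $m$, the classes $\bar s$ with $s\in z$ span $H$. They also sum to zero, so $|z|\ge m+1$.

The Griesmer bound [G] says that a binary linear code of dimension 3 and minimum weight at least $d$ has length at least $d+\lceil d/2\rceil+\lceil d/4\rceil$. With $d=m+1$, this gives
$$t\ge\lfloor m/2\rfloor+\lfloor m/4\rfloor .$$
The same inequality holds at each of the five vertices of $K$. Summing counts every pair of colours twice, and (2) completes the proof. ∎

## 7. Proof of Corollary C

**1.** Necessity is Theorem B(a). Conversely, $\mathbb S^4$, $\mathbb S^1\times\mathbb S^3$, $\mathbb{RP}^4$ and their connected sums have semi-simple crystallizations [BC].

**2.** By part 1, $\pi_1(Y\#M')$ is the free product of $\mathbb Z^2$ or $\mathbb Z\times\mathbb Z_2$ with copies of $\mathbb Z$ and $\mathbb Z_2$. Every involution is conjugate into a factor, so this group has independent involutions. It contains a non-cyclic abelian subgroup, so by Kurosh's theorem it is not a free product of cyclic groups. By Lemma 6, it is not of the form $W^+(\Lambda)$.

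Grushko's theorem shows that $k_0$ is additive under connected sum, and $k_0(Y)=14$. Theorem B(b) therefore gives $k(Y\#M')\ge19+k(M')$. For the reverse inequality, use the 40-vertex crystallizations of [AB1, AB2] and graph connected sum. Taking $M'=\mathbb S^4$ gives $k(Y)=19$.

**3.** Mod 2 Poincaré duality gives $\chi(M)\ge2-2b\ge2-2m$. Hence Theorem A implies
$$\mathcal G(M)\ge m+\tfrac52\delta(\pi).$$
A bound on $\mathcal G(M)$ thus bounds both $m$ and $\delta(\pi)$, and Theorem A(d) applies.

**4.** Apply Theorem A(b) with $\chi=0$, $m=2$, $\beta=1$ and $|T|=p$ to get the lower bounds.

Casali and Cristofori [CC] construct a crystallization of $L(p,q)$ whose order is four times the sum of the partial quotients of $q/p$. For the Fibonacci numbers $(p,q)=(F_{j+2},F_j)$, this order is $O(\log p)$. The product construction in [AB1, §3] multiplies the order by a constant, and cancelling 1-dipoles then yields a crystallization of $L(p,q)\times\mathbb S^1$ of order $O(\log p)$. By (2), its regular genus is $O(\log p)$ as well. ∎

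## References

- [AB1] A. Agarwal, B. Basak, *Regular genus of $\mathbb S^2\times\mathbb S^1\times\mathbb S^1$, the 4-torus, and small covers over $\Delta^2\times\Delta^2$*, arXiv:2506.01315, version of November 2026.
- [AB2] A. Agarwal, B. Basak, *Crystallizations of small covers over the $n$-simplex $\Delta^n$ and the prism $\Delta^{n-1}\times I$*, Discrete Math. 349 (2026), 115057; arXiv:2408.05922.
- [B] B. Basak, *Genus-minimal crystallizations of PL 4-manifolds*, arXiv:1606.07196.
- [BC] B. Basak, M. R. Casali, *Lower bounds for regular genus and gem-complexity of PL 4-manifolds*, arXiv:1504.00771.
- [C] P. Camion, *Caractérisation des matrices unimodulaires*, Cahiers Centre Études Rech. Opér. 5 (1963), 181–190. See also J. Oxley, *Matroid Theory*, 2nd ed., Oxford, 2011, §10.1.
- [CC] M. R. Casali, P. Cristofori, *A note about complexity of lens spaces*, arXiv:1309.5728.
- [CCG] M. R. Casali, P. Cristofori, C. Gagliardi, *Crystallizations of compact 4-manifolds minimizing combinatorially defined PL-invariants*, arXiv:2004.07894.
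- [CKL] G. Chartrand, A. Kaugars, D. R. Lick, *Critically $n$-connected graphs*, Proc. Amer. Math. Soc. 32 (1972), 63–68.
- [FGG] M. Ferri, C. Gagliardi, L. Grasselli, *A graph-theoretical representation of PL-manifolds: a survey on crystallizations*, Aequationes Math. 31 (1986), 121–141.
- [G] J. H. Griesmer, *A bound for error-correcting codes*, IBM J. Res. Develop. 4 (1960), 532–542.
- [K] S. Klee, *The fundamental group of balanced simplicial complexes and posets*, arXiv:0810.1539.
- [MN] S. Murai, I. Novik, *Face numbers and the fundamental group*, arXiv:1606.02550.
- [W] H. Whitney, *2-isomorphic graphs*, Amer. J. Math. 55 (1933), 245–254.
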